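\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf A}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\var}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title{Existence criteria for quasi-linear degenerate parabolic equations\\ with a source term and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
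\maketitle

\begin{abstract}
For degenerate parabolic equations with measurable coefficients modelled on $u_t-\Delta_pu=u^q+\mu$, where $p>2$, $q>p-1$ and $\mu$ is an arbitrary nonnegative measure, we prove that local and global solvability are equivalent, up to a multiplicative constant, to an inequality between $\mu$ and an explicit anisotropic capacity. For the Cauchy problem this describes the admissible initial measures in terms of a Bessel capacity.
\end{abstract}

\bigskip
Keywords: quasi-linear degenerate parabolic equations, source term, measure data, capacity, initial traces.

\section{Introduction and main results}

The subject of this paper is the existence of nonnegative solutions to degenerate parabolic equations with a superlinear source. If the data are too concentrated, such an equation has no solution even for a short time. The problem is to say exactly how concentrated they may be.

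Let $n\ge1$ and write $z=(x,t)\in\R^{n+1}$. We consider the equation
\begin{equation}\label{eq}
u_t-\div\A(x,t,\n u)=u^q+\mu,\qquad u\ge0,
\end{equation}
where $\mu$ is a Radon measure. All measures in the paper are nonnegative. The field $\A:\R^{n+1}\times\R^n\to\R^n$ is measurable in $z$, continuous in $\xi$, and satisfies
\begin{equation}\label{str}
\A(z,\xi)\cdot\xi\ge c_1|\xi|^p,\qquad |\A(z,\xi)|\le c_2|\xi|^{p-1},\qquad
(\A(z,\xi)-\A(z,\xi'))\cdot(\xi-\xi')>0\quad(\xi\ne\xi').
\end{equation}
We assume $p>2$ and $q>p-1$. The numbers $n,p,q,c_1,c_2$ are called the data, and $\g$ denotes various positive constants depending only on them. Our aim is a condition on $\mu$ that is both necessary and sufficient for the solvability of \eqref{eq}. We first recall what is known.

For the Laplace and heat equations the problem was solved by Baras and Pierre \cite{BP}; see also \cite{AP,KV}. Their method rests on linearity. For the elliptic equation $-\Delta_pu=u^q+\mu$, Phuc and Verbitsky \cite{PV} replaced the Green function by the pointwise estimates of Kilpel\"ainen and Mal\'y \cite{KM}. They showed that the right condition is domination of $\mu$ by the capacity of order $p$ and exponent $q/(q+1-p)$. Quasi-linear parabolic equations with $p=2$ were treated by Nguyen \cite{Ng}.

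For degenerate parabolic equations the results are partial. Galaktionov \cite{Ga} identified the critical exponent $q=p-1+p/n$. Andreucci and DiBenedetto \cite{AD}, for the porous medium equation, and Zhao \cite{Zh}, for the $p$-Laplacian, studied the Cauchy problem under conditions on integrals of the initial datum over balls. These conditions settle the subcritical case and leave a gap between necessity and sufficiency otherwise. For the porous medium equation the strongest admissible point singularities were found in \cite{IMS}. Bidaut-V\'eron and Nguyen \cite{BN} proved existence in bounded domains when $\mu$ is dominated by a time-independent measure satisfying the condition of \cite{PV}. As far as we know, for $p>2$ no characterization has been found either for general $\mu$ or for initial data with supercritical $q$. The obstacle is that the shape of the relevant cylinders depends on the size of the solution. There is thus no fixed kernel, and no fixed metric, from which to build a capacity.

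Our starting point is the idea of Liskevich and Skrypnik \cite{LS} to run the Kilpel\"ainen--Mal\'y iteration on cylinders whose length at each step is intrinsic to the current increment of the level. It was extended to time-dependent measures in \cite{LSS}. We show that the cylinders of this iteration form a doubling geometry attached to the measure. In this geometry the source term can be absorbed without changing the cylinders. Moreover, the condition which makes this possible is equivalent to an inequality in which the cylinders no longer appear. Similar families of cylinders were used for gradient estimates by Schwarzacher \cite{Sch}. The overall plan of the existence proof follows \cite{KV,PV}.

Put
\[
s=\frac q{p-1},\qquad s'=\frac{q}{q+1-p},\qquad q'=\frac q{q-1},\qquad a=\frac p{q+1-p},\qquad \Lambda=(-\Delta_x)^{p/2}.
\]
For $0<T\le\infty$ and a compact set $K\subset\R^{n+1}$ define
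\begin{equation}\label{cap}
\begin{split}
\cN_T(\var)&=\iint\big(|\var_t|^{q'}+|\Lambda\var|^{s'}+T^{-q'}|\var|^{s'}\big)\,dz,\\
\Cp_T(K)&=\inf\{\cN_T(\var):\ \var\in C_0^\infty(\R^{n+1}),\ \var\ge1\text{ on }K\}.
\end{split}
\end{equation}
The time and space derivatives carry different exponents. For $p=2$ one gets the usual capacity of the space $W^{2,1}_{q'}$, and the spatial part of $\cN_T$ is the functional of \cite{PV}. This capacity differs from the intrinsic capacities that govern boundary regularity for the equation without a source \cite{AvP}.

We also need the following quantities, which are a form of the parabolic potential of \cite{LSS}:
\begin{gather*}
Q(z;r,\l)=B_r(x)\times(t-\l^{2-p}r^p,\,t+\l^{2-p}r^p),\\
D^\nu_r(z)=\inf\{\l>0:\ \nu(Q(z;r,\l))\le\l r^n\},\qquad P^R\nu(z)=\int_0^RD_r^\nu(z)\,\frac{dr}r .
\end{gather*}
Throughout, $R$ and $T$ are linked by $T=R^{a(q-1)}$.

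Solutions are understood in the superparabolic sense. We call $u\ge0$ a \emph{supersolution} in an open set $\Omega\subset\R^{n+1}$ if $u\in L^q_{loc}(\Omega)$ and every truncation $\min\{u,L\}$ lies locally in $L^p_tW^{1,p}_x$ and is a weak supersolution of $u_t-\div\A(z,\n u)=0$. The gradient $\n u$ is defined through the truncations. Then $|\n u|^{p-1}\in L^1_{loc}$ (see Section~\ref{aux}), and there is a measure $\nu$, the Riesz measure of $u$, such that
\[
\iint\big(-u\var_t+\A(z,\n u)\cdot\n\var\big)\,dz=\int\var\,d\nu,\qquad\var\in C_0^\infty(\Omega).
\]
We say that $u$ is a \emph{solution} to \eqref{eq} if $\nu=u^q\,dz+\mu$.

The first main result concerns a finite time interval.

\begin{theorem}\label{local}
There are $\g_0,\eps_0>0$, depending only on the data, such that the following holds for $0<T<\infty$.

{\rm(i)} If \eqref{eq} has a solution in $\R^n\times(-T,2T)$, then $\mu(K)\le\g_0\Cp_T(K)$ for all compact $K\subset\R^n\times[0,T]$.

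{\rm(ii)} Let $\mu$ be supported in $\R^n\times[0,T]$, and let $\mu(K)\le\eps_0\Cp_T(K)$ for all compact $K$. Then \eqref{eq} has a solution in $\R^n\times(-\infty,2T)$ with
\[
u\le\g\,(R^{-a}+P^R\mu)\quad\text{a.e.}
\]
If $\mu$ vanishes for $t<t_0$, so does $u$.
\end{theorem}

Next is the criterion for global solvability.

\begin{theorem}\label{global}
If \eqref{eq} has a solution in $\R^{n+1}$, then $\mu(K)\le\g_0\Cp_\infty(K)$ for all compact $K$. Conversely, if $\mu(K)\le\eps_0\Cp_\infty(K)$ for all compact $K$, then \eqref{eq} has a solution in $\R^{n+1}$ with $u\le\g P^\infty\mu$ a.e. If $\mu$ vanishes for $t<t_0$, so does this solution.
\end{theorem}

For a measure $\sigma$ on $\R^n$ put $\mu_\sigma(E)=\sigma(\{x:(x,0)\in E\})$. By a solution of the Cauchy problem
\begin{equation}\label{cauchy}
u_t-\div\A(x,t,\n u)=u^q,\qquad u(\cdot,0)=\sigma,
\end{equation}
we mean a solution to \eqref{eq} with $\mu=\mu_\sigma$ that vanishes for $t<0$. Let
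\[
\alpha=\frac p{q+2-p},\qquad\beta=\frac{q+2-p}{q+1-p},\qquad\text{so that}\quad\alpha\beta=a.
\]
Denote by $C_{\alpha,\beta}$ and $\dot C_{\alpha,\beta}$ the Bessel and Riesz capacities in $\R^n$, and put $C^R_{\alpha,\beta}(F)=R^{n-a}C_{\alpha,\beta}(F/R)$.

\begin{theorem}\label{initial}
Let $q\ge p-1+p/n$. There are $\g_1,\eps_1>0$, depending only on the data, with the following properties. If \eqref{cauchy} has a solution for $t<2T$, then $\sigma(F)\le\g_1C^R_{\alpha,\beta}(F)$ for all compact $F\subset\R^n$. If $\sigma(F)\le\eps_1C^R_{\alpha,\beta}(F)$ for all such $F$, then it has a solution for $t<2T$. If $q>p-1+p/n$, the same two statements hold for global solutions, with $\dot C_{\alpha,\beta}$ in place of $C^R_{\alpha,\beta}$.
\end{theorem}

\begin{remark}
By Theorem~\ref{global}, some positive multiple of $\mu$ admits a global solution if and only if $\mu\le C\Cp_\infty$ for some $C$. In particular, this property does not depend on $\A$. Some smallness is unavoidable, because large multiples of a nonzero measure violate the necessary condition. We do not determine the best constants, and we do not treat $p<2$.

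For $q>p-1+p/n$, bounds of the form $\sigma(B_r)\le cr^{n-a}$ are not sufficient for any $c>0$. Indeed, the natural measure on a compact Ahlfors regular set of dimension $n-a$ satisfies such a bound, while the set has zero capacity \cite[Section~5.1]{AH}. By Theorem~\ref{initial}, no positive multiple of this measure is an admissible initial datum, even for a short time.
\end{remark}

The substitution $u\mapsto R^au(Rx,Tt)$ preserves \eqref{str} and the form of \eqref{eq}. It multiplies measures and capacities by the same factor $R^{a-n}$. We may therefore take $T=R=1$, and we write $\Cp=\Cp_1$, $\cN=\cN_1$. For $j\in\mathbb Z$ put
\[
r_j=2^{-j},\qquad D_j=D^\nu_{r_j},\qquad\sM\nu=\sup_{j\ge0}D_j.
\]
We call $\nu$ \emph{$\eta$-bounded} if $\nu(B_r(x)\times\R)\le\eta r^n$ for all $x$ and all $r\ge1$. For such a measure we define the levels and the cylinders
\begin{equation}\label{levels}
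\d_j(z)=\max\Big\{\eta2^{-\max(j,0)},\ \sup_{i\le j}2^{i-j}D_i(z)\Big\},\qquad Q_j(z)=Q(z;r_j,\d_j(z)),\qquad S_j=\sum_{i\ge j}\d_i .
\end{equation}
Note that $\d_j=\eta$ for $j\le0$.

The main theorems will be derived from the next two. The first is a version of the estimates of \cite{LS,LSS}. The point of its formulation is that the cylinders belong to $\nu$, while the right-hand side $f$ may be larger than $\nu$.

\begin{theorem}\label{point}
There are $\eta_0\in(0,1)$ and $\g_2>0$, depending only on the data, such that the following holds. Let $\nu$ be $\eta$-bounded with $\eta\le\eta_0$. Let $B\subset\R^n$ be a ball, $\Omega=B\times(-2,2)$ and $0\le f\in L^\infty(\Omega)$. Let $u$ be the weak solution of $u_t-\div\A(z,\n u)=f$ in $\Omega$ with zero initial and lateral data. If
\begin{equation}\label{light}
\iint_{Q_j(z)\cap\Omega}f\le2\d_j(z)r_j^n\qquad\text{for all }j\ge0,\ z\in\R^{n+1},
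\end{equation}
then $u\le\g_2S_0$ in $\Omega$.
\end{theorem}

The second links these cylinders to the capacity. Write $\mu_K$ for the restriction of $\mu$ to $K$. For $0<\eta\le1$ we call $\mu$ \emph{$\eta$-admissible} if it is $\eta$-bounded and
\begin{equation}\label{adm}
D^\mu_{r_j}\le\eta r_j^{-a}\quad(j\ge0),\qquad\iint(\sM\mu_K)^q\,dz\le\eta^{q+1-p}\mu(K)\quad(K\text{ compact}).
\end{equation}

\begin{theorem}\label{equiv}
Let $\mu$ be supported in $\R^n\times[-2,2]$.

{\rm(i)} If $\mu(K)\le\eps\Cp(K)$ for all compact $K$, then for all such $K$
\begin{equation}\label{test}
\iint(\sM\mu_K)^q\,dz\le\g(\eps^{s-1}+\eps^{q-1})\mu(K).
\end{equation}
If in addition $\eps\le\eta^{p-1}/\g$ with $\eta\le1$, then $\mu$ is $\eta$-admissible.

{\rm(ii)} If $\mu$ is $\eta$-admissible, then $\mu(K)\le\g\eta^{\frac{q+1-p}{q-1}}\Cp(K)$ for all compact $K$, and the levels of $\mu$ satisfy
\begin{equation}\label{absorb}
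\iint_{Q_j(z)}S_0^q\le\g\eta^{q+1-p}\d_j(z)r_j^n,\qquad j\ge0,\ z\in\R^{n+1}.
\end{equation}
\end{theorem}

The paper is arranged as follows. Section~\ref{aux} contains estimates of supersolutions and the geometry of the cylinders \eqref{levels}. Theorems~\ref{point} and~\ref{equiv} are proved in Sections~\ref{spoint} and~\ref{scap}. Section~\ref{snec} gives the necessary condition, Section~\ref{sex} the construction of solutions, and Section~\ref{scauchy} the application to the Cauchy problem.

\section{Auxiliary material and integral estimates of solutions}\label{aux}

We fix
\[
\vt=\min\Big\{\frac1n,\ \frac12,\ \frac{q+1-p}{2(p-1)}\Big\},\qquad m=(1+\vt)(p-1)\in(p-1,q).
\]
By $2Q$ we denote the cylinder concentric with $Q$ with twice its radius and twice its length. Let $M_x,M_t$ be the Hardy--Littlewood maximal operators in $x$ and in $t$, and put $\cM=M_tM_x$. This operator is bounded in $L^e(\R^{n+1})$ for $1<e<\infty$. The value $\cM f(z)$ dominates the average of $|f|$ over any cylinder centred at $z$.

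\subsection{Integral estimates of supersolutions}

The first lemma is an instance of the test function method; cf.\ \cite{MP}.

\begin{lemma}\label{lower}
Let $Q=Q(z;r,\l)$, and let $u$ be a supersolution near $\overline{2Q}$ with Riesz measure $\nu$.

{\rm(i)} If $\nu(Q)>\l r^n$, then $\l^m\le\g|2Q|^{-1}\iint_{2Q}u^m$.

{\rm(ii)} If $\nu\ge u^q\,dz$ and $\l=r^{-a}$, then $\nu(Q)\le\g r^{n-a}$.
\end{lemma}

\proof Dividing $u$ by $\l$ and rescaling $x$ and $t$, we may take $r=\l=1$. In case (ii) this preserves the inequality $\nu\ge u^q\,dz$, since $\l^{q+1-p}r^p=1$. Let $\zeta\in C_0^\infty(2Q)$, $0\le\zeta\le1$, $\zeta=1$ on $Q$, and let $\ell=pq/(q-m)$. Test the inequality for $v=\min\{u,L\}+\epsilon$ with $v^{-\vt}\zeta^\ell$. Young's inequality gives the usual Caccioppoli estimate
\begin{equation}\label{cacc}
\iint|\n v|^pv^{-1-\vt}\zeta^\ell\le\g\iint\big(v^{p-1-\vt}+v^{1-\vt}\big)\zeta^{\ell-p}.
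\end{equation}
Letting $L\to\infty$, we get it for $v=u+\epsilon$. By H\"older's inequality,
\[
\iint|\n u|^{p-1}\zeta^{\ell-1}\le\Big(\iint|\n v|^pv^{-1-\vt}\zeta^\ell\Big)^{\frac{p-1}p}\Big(\iint v^m\zeta^{\ell-p}\Big)^{\frac1p}.
\]
Put $X=\iint u^m\zeta^{\ell-p}$. We have $\iint u^e\zeta^{\ell-p}\le\g X^{e/m}$ for $0<e\le m$. Letting $\epsilon\to0$, we obtain
\[
\int\zeta^\ell\,d\nu\le\g\iint\big(u+|\n u|^{p-1}\big)\zeta^{\ell-1}\le\g\big(X+X^{(1-\vt)/m}\big).
\]
This proves (i). In case (ii), $X\le\g(\iint u^q\zeta^\ell)^{m/q}\le\g(\int\zeta^\ell d\nu)^{m/q}$ by the choice of $\ell$. Since $m<q$, it follows that $\int\zeta^\ell d\nu\le\g$.\qed

\medskip
Because $m<q$, estimate \eqref{cacc} and H\"older's inequality also show that a local bound for $u$ in $L^q$ gives a local bound for $\n u$ in $L^e$, with some $e>p-1$ depending on the data.

\begin{lemma}\label{compact}
Let $u_k$ be supersolutions in open sets that increase to $\Omega$, and suppose they are bounded in $L^q_{loc}(\Omega)$. Then a subsequence converges a.e.\ to a supersolution $u$ in $\Omega$, and the Riesz measures converge vaguely to that of $u$.
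\end{lemma}

\proof For fixed $L$ the truncations $\min\{u_k,L\}$ are locally bounded in $L^p_tW^{1,p}_x$ by \eqref{cacc}. Their time derivatives are locally bounded in the sum of $L^{p'}_tW^{-1,p'}_x$ and the space of measures. By the Aubin--Lions lemma a subsequence converges a.e.

We use the following known fact. If uniformly bounded weak supersolutions converge a.e., then the limit is a weak supersolution and the gradients converge locally in measure; see \cite[Theorem~5.3]{KKP} and its proof, and also \cite{BDGO}. A diagonal argument now gives $u_k\to u$ a.e.\ and $\n u_k\to\n u$ locally in measure. The bounds in $L^q_{loc}$ and $L^e_{loc}$ imply that $u_k\to u$ and $\A(z,\n u_k)\to\A(z,\n u)$ in $L^1_{loc}$.\qed

\subsection{Intrinsic cylinders}

Since $p>2$, the open cylinder $Q(z;r,\l)$ shrinks as $\l$ grows. Hence, for $\l>0$,
\begin{equation}\label{heavy}
D_r^\nu(z)>\l\iff\nu(Q(z;r,\l))>\l r^n .
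\end{equation}
In particular $D^\nu_r$ is lower semicontinuous. If $r\le r'\le2r$, then $Q(z;r,2^n\l)\subset Q(z;r',\l)$, so $D_r^\nu\le2^nD_{r'}^\nu$. Therefore
\begin{equation}\label{dyadic}
\g^{-1}\sum_{j\ge1}D_j\le P^1\nu\le\g\sum_{j\ge0}D_j .
\end{equation}
Suppose that $D_i(z)>\l$ and $Q(z;r_i,\l)\subset U$ for all $z$ in a measurable set $E$. Integrating \eqref{heavy} over $E$ and using Fubini's theorem, we get $\l r_i^n|E|\le|Q(0;r_i,\l)|\,\nu(U)$, that is,
\begin{equation}\label{weak}
|E|\le\g r_i^p\l^{1-p}\nu(U).
\end{equation}

In the rest of this section $\nu$ is $\eta$-bounded, and $\tau_j=\d_j^{2-p}r_j^p$ is the half-length of $Q_j$. No constant depends on $\eta$.

\begin{lemma}\label{geom}
For all $j\in\mathbb Z$ the following holds.

{\rm(a)} $\frac12\d_j\le\d_{j+1}\le\max\{\d_j,D_{j+1}\}\le2^n\d_j$, \ $\tau_{j+1}\le\frac14\tau_j$, \ and $\nu(Q_j(z))\le\d_j(z)r_j^n$.

{\rm(b)} If $z'\in Q_j(z)$, then $2^{-n-1}\le\d_j(z')/\d_j(z)\le2^{n+1}$.

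{\rm(c)} There is an integer $k_0=k_0(n,p)\ge1$ such that $Q_i(z')\subset Q_{j-k_0}(z)$ whenever $i\ge j$ and $Q_i(z')$ meets $Q_j(z)$.

{\rm(d)} For every $w\in\R^{n+1}$ we have $\iint\ind_{Q_j(z)}(w)\,|Q_j(z)|^{-1}dz\ge1/\g$.
\end{lemma}

\proof Part (a) follows from \eqref{levels}, \eqref{heavy} and $D_{j+1}\le2^nD_j$.

(b) Let $i\le j$. By (a), $z'\in Q_i(z)$, and $Q(z';r_i,2^{n+1}\d_i(z))\subset2Q_i(z)\subset Q_{i-1}(z)$. The last cylinder has measure at most $2^{n+1}\d_i(z)r_i^n$. Thus $D_i(z')\le2^{n+1}\d_i(z)\le2^{n+1}2^{j-i}\d_j(z)$, which gives the upper bound. If $\d_j(z')<\d_j(z)$, then $z\in Q_j(z')$, and the lower bound follows by symmetry.

(c) The cylinders $Q_j(z')$ and $Q_j(z)$ meet, so $\tau_j(z')\le\g\tau_j(z)$ by (b). Hence $Q_j(z')$ lies in a fixed dilate of $Q_j(z)$. It remains to use $2Q_l\subset Q_{l-1}$.

(d) By (b), $\tau_j$ is comparable to $\tau_j(w)$ on $Q_j(w)$. So $w\in Q_j(z)$ for all $z$ in the middle part of $Q_j(w)$ of half-length $\tau_j(w)/\g$, and $|Q_j(z)|\le\g|Q_j(w)|$ there.\qed

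\medskip
We write $Q_j^{(l)}(z)=Q_{j-lk_0}(z)$ for $l=1,2,3$. By Lemma~\ref{geom}, $\d_j(z')$ is comparable to $\d_j(z)$ for $z'\in Q_j^{(3)}(z)$, and
\begin{equation}\label{dil}
|Q_j^{(3)}(z)|\le\g|Q_j(z)|,\qquad\nu\big(\overline{Q_j^{(3)}(z)}\big)\le\g\d_j(z)r_j^n,\qquad 2Q_j(z')\subset Q_j^{(l+1)}(z)\quad\text{for }z'\in Q_j^{(l)}(z),\ l=1,2 .
\end{equation}

\begin{lemma}\label{cover}
Let $F$ be a Borel set of pairs $(i,z)$ with $i\ge0$, and let $U(z)=\sum_{i:(i,z)\in F}\d_i(z)$. There are pairs $(i_l,z_l)\in F$ such that the cylinders $Q_{i_l}(z_l)$ are disjoint and
\[
\iint U^e\le\sum_l\iint_{Q^{(1)}_{i_l}(z_l)}S_{i_l}^e\qquad\text{for every }e>0 .
\]
\end{lemma}

\proof For $i=0,1,\dots$ in turn, choose a maximal family of cylinders $Q_i(z)$, $(i,z)\in F$, that are disjoint from each other and from those chosen before. Let $U(z)>0$, and let $i$ be the least index with $(i,z)\in F$. Then $Q_i(z)$ meets a chosen cylinder with $i_l\le i$. Hence $U(z)\le S_{i_l}(z)$, and $z\in Q^{(1)}_{i_l}(z_l)$ by Lemma~\ref{geom}(c).\qed

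\subsection{An inequality of Muckenhoupt--Wheeden type}

Put $H_j=\sup_{i\ge j}\d_i$. By Lemma~\ref{geom}(a),
\begin{equation}\label{H}
H_j\le\max\Big\{\d_j,\ \sup_{i>j}D_i\Big\}.
\end{equation}
The next lemma is the analogue, for the cylinders \eqref{levels}, of the inequalities in \cite{MW,HW}.

\begin{lemma}\label{wolff}
For $j\ge0$ and $z\in\R^{n+1}$,
\[
\iint_{Q_j^{(1)}(z)}S_j^q\le\g\iint_{Q_j^{(2)}(z)}H_j^q .
\]
\end{lemma}

\proof We first show that
\begin{equation}\label{L1}
\iint_{Q_j^{(1)}(z)}S_j\le\g\d_j(z)|Q_j(z)|.
\end{equation}
Let $i>j$ and $\l_i=\g2^{j-i}\d_j(z)$, where $\g$ is so large that $\l_i\ge2^{j-i}\d_j(z')$ on $Q_j^{(1)}(z)$. For such $z'$ and $\l\ge\l_i$ we have $Q(z';r_i,\l)\subset Q_j(z')\subset Q_j^{(2)}(z)$. By \eqref{weak} and \eqref{dil},
\[
\iint_{Q_j^{(1)}(z)}D_i\le\g\l_i|Q_j(z)|+\g\d_j(z)r_j^nr_i^p\int_{\l_i}^\infty\l^{1-p}d\l\le\g2^{j-i}\d_j(z)|Q_j(z)|.
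\]
By \eqref{levels}, $S_j\le2\d_j+2\sum_{i>j}D_i$. This proves \eqref{L1}.

Now let $h\ge0$ be supported in $Q_j^{(1)}(z)$ with $\|h\|_{q'}\le1$. Let $h_i(z')$ be the average of $h$ over $Q_i(z')$. Lemma~\ref{geom}(b),(d) and Fubini's theorem give $\iint\d_ih\le\g\iint\d_ih_i$. Hence
\[
\iint S_jh\le\g\int_0^\infty\iint U_\l\,dz'\,d\l,\qquad U_\l(z')=\sum_{i\ge j:\ h_i(z')>\l}\d_i(z').
\]
Apply Lemma~\ref{cover} to $U_\l$. Each chosen cylinder $Q^l=Q_{i_l}(z_l)$ meets $Q_j^{(1)}(z)$, so it lies in $Q_j^{(2)}(z)$. On $Q^l$ we have $\cM h>\l/\g$ and $\d_{i_l}(z_l)\le\g H_j$. By \eqref{L1},
\[
\iint U_\l\le\g\sum_l\d_{i_l}(z_l)|Q^l|\le\g\iint_{Q_j^{(2)}(z)\cap\{\cM h>\l/\g\}}H_j .
\]
Integration in $\l$ yields $\iint S_jh\le\g\iint_{Q_j^{(2)}(z)}H_j\,\cM h\le\g\|H_j\|_{L^q(Q_j^{(2)}(z))}$. The lemma follows by duality.\qed

\section{Pointwise estimate of solutions. Proof of Theorem~\ref{point}}\label{spoint}

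By comparison $0\le u\le4\|f\|_\infty$, and $u$ is continuous in $\Omega$ \cite[Chapter~III]{DiB}. We extend $u$ and $f$ by zero to $\R^n\times(-\infty,2)$. Let $Q^-(z;r,\l)$ be the lower half of $Q(z;r,\l)$. The following lemma is the basic step of the iteration of \cite{KM,LS}.

\begin{lemma}\label{step}
Let $t<2$, $l\ge0$, $d>0$ and $w=(u-l)_+/d$. Let $Q=Q^-(z;r,d)$ and $Q'=B_{r/2}(x)\times(t-\frac14d^{2-p}r^p,t)$. Then
\[
\frac1{|Q|}\iint_{Q'\cap\{w>2\}}w^m\le\g\Big(\frac1{|Q|}\iint_Qw^m+\frac1{dr^n}\iint_Qf\Big)^{1+\frac pn}.
\]
\end{lemma}

\proof After rescaling, $r=d=1$. Denote the expression in brackets by $Y$. Let $\zeta$ be a cut-off function with $0\le\zeta\le1$ that equals $1$ on $Q'$ and vanishes near the parabolic boundary of $Q$. Put
\[
v=(w-\tfrac12)_+,\qquad G(v)=\int_0^v\big(1-(1+y)^{-\vt}\big)dy .
\]
We test the equation with $(1-(1+v)^{-\vt})\zeta^p$, using Steklov averages. This function is at most $1$, and it is admissible because it vanishes where $u=0$. By \eqref{str} and Young's inequality,
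\[
\sup_t\int G(v)\zeta^p\,dx+\iint|\n v|^p(1+v)^{-1-\vt}\zeta^p\le\g\iint_{Q\cap\{v>0\}}(1+v)^m+\g\iint_Qf\le\g Y .
\]
Let $\rho=p/(p-1-\vt)>1$ and $h=\big((1+v)^{1/\rho}-(3/2)^{1/\rho}\big)_+$. Then
\[
h^\rho\le\g G(v),\qquad|\n h|^p\le|\n v|^p(1+v)^{-1-\vt},\qquad h^p\le\g w^m .
\]
The parabolic embedding \cite[Chapter~I, Proposition~3.1]{DiB} gives
\[
\iint(h\zeta^p)^{p\frac{n+\rho}n}\le\g\Big(\sup_t\int(h\zeta^p)^\rho dx\Big)^{\frac pn}\iint|\n(h\zeta^p)|^p\le\g Y^{1+\frac pn}.
\]
On $\{w>2\}$ we have $\g h^{p(n+\rho)/n}\ge w^{p-1-\vt+p/n}\ge w^m$, because $\vt\le1/n$.\qed

\medskip
Let $\kappa\in(0,1)$, to be fixed below, and put $d_j=\d_j/\kappa$. Then $Q^-(z;r_j,d_j(z))\subset Q_j(z)$. By \eqref{light}, the term containing $f$ in Lemma~\ref{step} is at most $2\kappa$ on this cylinder.

We begin with the scale $j=0$, where $d_0=\eta/\kappa$ is constant. Assume that $d_0^{2-p}\ge16$, and set
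\[
Y(t)=\sup_x\frac1{|Q^-(z;1,d_0)|}\iint_{Q^-(z;1,d_0)}(u/d_0)^m,\qquad z=(x,t),\quad-2\le t<2 .
\]
This function is continuous and $Y(-2)=0$. The time interval of the cylinder $Q'$ in Lemma~\ref{step} contains $(-2,t)$. Cover $B_1(x)$ by $\g$ balls of radius $\frac12$ and apply the lemma with $l=0$. The set where $0<u\le2d_0$ occupies at most the fraction $4d_0^{p-2}$ of the cylinder. Thus
\begin{equation}\label{start}
Y(t)\le\g_*(Y(t)+2\kappa)^{1+\frac pn}+\g_*d_0^{p-2}.
\end{equation}

Next fix $z\in\Omega$ and put
\[
l_0=0,\qquad l_{j+1}=l_j+2d_j,\qquad\widetilde Q_j=Q^-(z;r_j,d_j),\qquad Y_j=\frac1{|\widetilde Q_j|}\iint_{\widetilde Q_j}\Big(\frac{(u-l_j)_+}{d_j}\Big)^m .
\]
By Lemma~\ref{geom}(a), $d_{j+1}$ and $d_j$ are comparable, and $\widetilde Q_{j+1}$ lies in the cylinder $Q'$ that corresponds to $\widetilde Q_j$. Lemma~\ref{step} gives, after increasing $\g_*$,
\begin{equation}\label{rec}
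Y_{j+1}\le\g_*(Y_j+2\kappa)^{1+\frac pn}.
\end{equation}
The constant $\g_*$ depends only on the data. Choose $\kappa$ so that $\g_*(3\kappa)^{1+p/n}\le\kappa/2$. Then choose $\eta_0$ so that $d_0^{2-p}\ge16$ and $\g_*d_0^{p-2}\le\kappa/4$ whenever $\eta\le\eta_0$.

By \eqref{start}, $Y(t)$ never takes the value $\kappa$. Hence $Y_0<\kappa$, and \eqref{rec} gives $Y_j\le\kappa$ for all $j$. We may assume $S_0(z)<\infty$. Then $d_j\to0$ and $l_j\uparrow l=2S_0(z)/\kappa$. The average of $(u-l)_+^m$ over $\widetilde Q_j$ is at most $\kappa d_j^m$, and these cylinders shrink to $z$. By continuity, $u(z)\le l$.\qed

\section{Capacity and intrinsic cylinders. Proof of Theorem~\ref{equiv}}\label{scap}

\subsection{From the capacity to the maximal function}

We prove part (i). Let $\omega=\mu_K$ and $\var\in C_0^\infty(\R^{n+1})$. The hypothesis, applied to the sets $\{\pm\var\ge\l\}$, gives
\[
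\mu(\{|\var|\ge\l\})\le2\eps(\l^{-q'}+\l^{-s'})\cN(\var).
\]
Integrate this over $\l>\l_0=\g(\eps^{q-1}+\eps^{s-1})$. If $\g$ is large enough, we get
\[
\int\var\,d\omega\le\l_0\mu(K)+\cN(\var).
\]
Regard the left side as a linear functional of $(\var_t,\Lambda\var,\var)\in L^{q'}\times L^{s'}\times L^{s'}$. The right side is the restriction of a convex function on this product. By the Hahn--Banach theorem the functional extends to the whole product with the same bound. So there are $f_0\in L^q$ and $f_1,f_2\in L^s$ with
\begin{equation}\label{HB}
\int\var\,d\omega=\iint(f_0\var_t+f_1\Lambda\var+f_2\var),\qquad\|f_0\|_q^q+\|f_1\|_s^s+\|f_2\|_s^s\le\g\l_0\mu(K).
\end{equation}
The second relation follows by maximizing the difference between the extended functional and the convex function.

Given $z$, $r\le1$ and $\l>0$, put $\tau=\l^{2-p}r^p$ and
\begin{equation}\label{bump}
\var(x',t')=\chi\Big(\frac{x'-x}r\Big)\chi_0\Big(\frac{t'-t}\tau\Big).
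\end{equation}
Here $\chi,\chi_0\ge0$ are fixed smooth functions that equal $1$ on the unit ball and are supported in the ball of radius $2$. Recall that $|\Lambda\chi(y)|\le\g(1+|y|)^{-n-p}$. If $D_r^\omega(z)>\l$, then \eqref{heavy} and \eqref{HB} give
\[
\l r^n<\int\var\,d\omega\le\g r^n\cM f_0(z)+\g r^n\l^{2-p}\cM(|f_1|+|f_2|)(z).
\]
Consequently
\[
\sM\omega\le\g\cM f_0+\g\big(\cM(|f_1|+|f_2|)\big)^{\frac1{p-1}},
\]
and \eqref{test} follows from \eqref{HB}.

Now take $\l=\eta r^{-a}$ in \eqref{bump}, with $\eta\le1$. Then $\tau=\eta^{2-p}r^{a(q-1)}\ge r^{a(q-1)}$. Since $ps'=aq$, we obtain
\[
\mu(Q(z;r,\l))\le\eps\cN(\var)\le\g\eps r^n\tau(\tau^{-q'}+r^{-ps'}+1)\le\g\eps\eta^{2-p}r^{n-a}.
\]
For $\eps\le\eta^{p-1}/\g$ this is at most $\l r^n$, which is the first condition in \eqref{adm}. The second follows from \eqref{test}, because $(p-1)(s-1)=q+1-p$. Finally, for $r\ge1$ the set $B_r(x)\times[-2,2]$ is covered by $\g r^n$ unit cylinders. So its measure is at most $\g\eps r^n\le\eta r^n$. This proves (i).

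\subsection{From the cylinders to the capacity}

The next lemma will be used again in Section~\ref{snec}.

\begin{lemma}\label{tocap}
Let $\nu$ be $\eta$-bounded, let $K$ be compact and $\omega=\nu_K$. Suppose that
\begin{equation}\label{carl}
\iint_{Q_j^{(1)}(z)}S_j^q\le C\d_j(z)r_j^n
\end{equation}
whenever $j\ge0$ and $\omega(Q_j(z))>0$. Then
\[
\nu(K)\le\g\big(C^{\frac1{q-1}}+C^{\frac1{s-1}}\big)\Cp(K).
\]
\end{lemma}

\proof Put
\[
g_j(z)=\frac{\omega(Q_j(z))}{\d_j(z)r_j^n}\in[0,1],\qquad G_1=\sum_{j\ge0}g_j\d_j,\qquad G_2=\sum_{j\ge0}g_j\d_j^{p-1}.
\]
For $k\ge0$ let $U_k$ be the sum of $\d_j$ over those $j\ge0$ for which $g_j>2^{-k-1}$. Lemma~\ref{cover} and \eqref{carl} provide disjoint cylinders $Q_{i_l}(z_l)$ with
\[
\iint U_k^q\le C\sum_l\d_{i_l}(z_l)r_{i_l}^n\le C2^{k+1}\sum_l\omega(Q_{i_l}(z_l))\le C2^{k+1}\nu(K).
\]
We have $G_1\le\sum_k2^{-k}U_k$ and $G_2\le\sum_k2^{-k}U_k^{p-1}$. Since $q,s>1$, Minkowski's inequality gives
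\begin{equation}\label{G}
\|G_1\|_q^q+\|G_2\|_s^s\le\g C\nu(K).
\end{equation}

Let $\var\in C_0^\infty(\R^{n+1})$ with $\var\ge1$ on $K$. Take a Schwartz function $\Phi$ on $\R^n$ whose Fourier transform has compact support and equals $1$ near the origin. Put $\Phi_j=r_j^{-n}\Phi(\cdot/r_j)$ and, with convolutions in $x$,
\[
\var_0=\Phi_0*\var,\qquad\var_j=(\Phi_j-\Phi_{j-1})*\var\quad(j\ge1).
\]
Then $\var=\sum_j\var_j$ uniformly. For $j\ge1$ we have $\var_j=r_j^p\Psi_j*\Lambda\var$, where $\Psi_j=r_j^{-n}\Psi(\cdot/r_j)$ and $\widehat\Psi(\xi)=|\xi|^{-p}(\widehat\Phi(\xi)-\widehat\Phi(2\xi))$. The function $\Psi$ is also a Schwartz function. Hence, for $j\ge0$ and $|y-x|<r_j$,
\[
|\var_j(y,t)|\le\g r_j^pM_x(|\Lambda\var|+|\var|)(x,t),\qquad|\partial_t\var_j(y,t)|\le\g M_x\var_t(x,t).
\]
Integrating the second estimate in time, we find for a.e.\ $z$
\[
\sup_{Q_j(z)}|\var_j|\le\g r_j^p\cM(|\Lambda\var|+|\var|)(z)+\g\tau_j(z)\cM\var_t(z).
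\]
By Lemma~\ref{geom}(d) and Fubini's theorem,
\[
\int|\var_j|\,d\omega\le\g\iint\frac{\omega(Q_j(z))}{|Q_j(z)|}\sup_{Q_j(z)}|\var_j|\,dz\le\g\iint g_j\Big(\d_j^{p-1}\cM(|\Lambda\var|+|\var|)+\d_j\cM\var_t\Big)dz .
\]
Summing over $j$ and using \eqref{G}, we arrive at
\[
\nu(K)\le\int\var\,d\omega\le\g(C\nu(K))^{\frac1q}\|\var_t\|_{q'}+\g(C\nu(K))^{\frac1s}\big(\|\Lambda\var\|_{s'}+\|\var\|_{s'}\big).
\]
One of the two terms on the right is at least $\nu(K)/2$. In either case $\nu(K)\le\g(C^{1/(q-1)}+C^{1/(s-1)})\cN(\var)$.\qed

\medskip
We now prove part (ii) of Theorem~\ref{equiv}, using the levels of $\nu=\mu$. By \eqref{adm} and \eqref{levels},
\begin{equation}\label{morrey}
\d_j\le\eta r_j^{-a},\qquad\text{that is,}\qquad\d_j^{q+1-p}r_j^p\le\eta^{q+1-p}\qquad(j\ge0).
\end{equation}
Fix $j\ge0$ and $z$, and let $K$ be the closure of $Q_j^{(3)}(z)$. Let $z'\in Q_j^{(2)}(z)$, $i>j$ and $D_i(z')>\l\ge\d_j(z')$. Then $Q(z';r_i,\l)\subset Q_j(z')\subset K$, so $\sM\mu_K(z')>\l$. By \eqref{H}, it follows that $H_j\le\g\d_j(z)+\sM\mu_K$ on $Q_j^{(2)}(z)$. Lemma~\ref{wolff}, together with \eqref{adm}, \eqref{dil} and \eqref{morrey}, gives
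\begin{equation}\label{carl2}
\iint_{Q_j^{(1)}(z)}S_j^q\le\g\d_j(z)^{q+2-p}r_j^{n+p}+\g\eta^{q+1-p}\mu(K)\le\g\eta^{q+1-p}\d_j(z)r_j^n .
\end{equation}
The capacitary inequality now follows from Lemma~\ref{tocap}.

It remains to add the scales $0\le i<j$. On $Q_j(z)$ we have $\d_i\le2^{j-i}\d_j\le\g2^{j-i}\d_j(z)$. By \eqref{morrey},
\[
\d_i^q\le\eta^{q+1-p}r_i^{-p}\d_i^{p-1}\le\g2^{i-j}\eta^{q+1-p}r_j^{-p}\d_j(z)^{p-1}.
\]
Summing the $q$-th roots, we get $(S_0-S_j)^q\le\g\eta^{q+1-p}r_j^{-p}\d_j(z)^{p-1}$ on $Q_j(z)$, where $S_0-S_j$ stands for $\sum_{0\le i<j}\d_i$. Since $|Q_j(z)|=\g\d_j(z)^{2-p}r_j^{n+p}$, this and \eqref{carl2}prove \eqref{absorb}.\qed

\section{The necessary condition. Proof of Theorem~\ref{local}(i)}\label{snec}

Let $T=1$, and let $u$ be a solution in $\R^n\times(-1,2)$. Let $\nu$ be the restriction of $u^q\,dz+\mu$ to the strip $\Pi=\R^n\times(-\frac12,\frac32)$.

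There is $r_*>0$, depending only on the data, such that for $r\le r_*$ Lemma~\ref{lower}(ii) applies to every cylinder $Q(z;r,r^{-a})$ that meets $\Pi$. Covering by such cylinders, we get
\[
\nu(B_r(x)\times\R)\le\g r^n\quad(r\ge r_*),\qquad D_j\le\g r_j^{-a}\quad(j\ge0).
\]
Fix $\eta$, depending only on the data, so large that $\nu$ is $\eta$-bounded and $\eta^{2-p}2^{3k_0p}<\frac14$. We use the levels of $\nu$ with this $\eta$. Then $\d_j^{q+1-p}r_j^p\le\g$ for $j\ge0$. Moreover, $Q_j^{(3)}(z)\subset\Pi$ whenever $j\ge0$ and $Q_j(z)$ meets $\R^n\times[0,1]$.

Fix such $j$ and $z$, and put $v=u\ind_{Q_j^{(3)}(z)}$. Let $z'\in Q_j^{(2)}(z)$, $i>j$ and $D_i(z')>\l\ge\d_j(z')$. By \eqref{dil}, $2Q(z';r_i,\l)\subset Q_j^{(3)}(z)$. So \eqref{heavy} and Lemma~\ref{lower}(i) give $\l^m\le\g\cM(v^m)(z')$. By \eqref{H},
\[
H_j\le\g\d_j(z)+\g\big(\cM(v^m)\big)^{1/m}\qquad\text{on }Q_j^{(2)}(z).
\]
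Since $q>m$, Lemma~\ref{wolff} and the maximal theorem yield
\[
\iint_{Q_j^{(1)}(z)}S_j^q\le\g\d_j(z)^{q+2-p}r_j^{n+p}+\g\iint_{Q_j^{(3)}(z)}u^q .
\]
The equation shows that the last integral is at most $\nu(Q_j^{(3)}(z))\le\g\d_j(z)r_j^n$. Thus \eqref{carl} holds with $C=\g$ for all cylinders $Q_j(z)$ that meet $\R^n\times[0,1]$. By Lemma~\ref{tocap}, $\mu(K)\le\nu(K)\le\g\Cp(K)$ for every compact $K\subset\R^n\times[0,1]$.\qed

\section{Existence of solutions. Proof of Theorems~\ref{local}(ii) and~\ref{global}}\label{sex}

\subsection{Solutions on a finite time interval}

Let $T=1$. Fix $\eta\le\eta_0$ so that $\g_2^q\g\eta^{q+1-p}\le1$, where $\g$ is the constant in \eqref{absorb}. Choose $\eps_0$ so that, by Theorem~\ref{equiv}(i), the inequality $\mu\le\eps_0\Cp$ implies $\eta$-admissibility.

For $k\ge2$ let $\mu_k$ be the mollification at scale $1/k$ of the restriction of $\mu$ to $\{|x|\le k\}$. The capacity is translation invariant, so $\mu_k(K)\le\eps_0\Cp(K)$. Hence $\mu$ and all $\mu_k$ are $\eta$-admissible. We mark the quantities belonging to $\mu_k$ by the superscript $k$.

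By \eqref{morrey}, $Q_j(z)\supset Q(z;r_j,r_j^{-a})$. So \eqref{absorb} gives
\begin{equation}\label{Lq}
\iint_{Q(z;r_j,r_j^{-a})}S_0^q\le\g r_j^{n-a},\qquad j\ge0,
\end{equation}
and the same bound holds for $S_0^k$.

Fix $k$ and $N>0$, and let $\Omega_k=B_{2k}\times(-2,2)$. Put $u^{0}=0$. Let $u^{i+1}$ be the weak solution in $\Omega_k$, with zero initial and lateral data, for the bounded right-hand side
\[
f^i=\mu_k+\min\{(u^i)^q,N\}.
\]
It exists by the theory of monotone operators, and the sequence $(u^i)$ is nondecreasing by comparison. Suppose that $u^i\le\g_2S_0^k$. By Lemma~\ref{geom}(a), \eqref{absorb} and the choice of $\eta$,
\[
\iint_{Q_j^k(z)\cap\Omega_k}f^i\le\mu_k(Q_j^k(z))+\g_2^q\iint_{Q^k_j(z)}(S_0^k)^q\le2\d_j^k(z)r_j^n .
\]
Theorem~\ref{point} then gives $u^{i+1}\le\g_2S_0^k$. By induction this bound holds for all $i$. By Lemma~\ref{compact}, the limit $u_{k,N}\le\g_2S_0^k$ is a supersolution with Riesz measure $\mu_k+\min\{u_{k,N}^q,N\}\,dz$.

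We let $k\to\infty$ with $N$ fixed. By \eqref{Lq} and Lemma~\ref{compact}, a subsequence converges a.e.\ to a supersolution $u_N$ in $\R^n\times(-2,2)$ with Riesz measure $\mu+\min\{u_N^q,N\}\,dz$. We claim that, along this subsequence,
\begin{equation}\label{liminf}
\liminf_kS_0^k\le\g S_0\qquad\text{a.e.}
\end{equation}
For $j\ge1$ and $\l>D_{j-1}(z)$, the closure of $Q(z;r_j,2^n\l)$ lies in $Q(z;r_{j-1},\l)$. So for large $k$ the $\mu_k$-measure of the first cylinder does not exceed the $\mu$-measure of the second. This shows that $\limsup_kD_j^k\le2^nD_{j-1}$.

Next let $E$ be a bounded measurable set. For $\l\ge r_j$ the cylinder $Q(z;r_j,\l)$ has half-length at most $1$, and the measures $\mu_k$ are locally uniformly bounded. So \eqref{weak} gives
\[
\iint_ED_j^k\le r_j|E|+C(E)r_j^p\int_{r_j}^\infty\l^{1-p}d\l\le C'(E)r_j
\]
uniformly in $k$. By Fatou's lemma, $\liminf_k\sum_{j>J}D_j^k$ decreases to $0$ a.e.\ as $J\to\infty$. Since $S_0^k\le2\eta+2\sum_{j\ge1}D_j^k$, the claim \eqref{liminf} follows.

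Thus $u_N\le\g S_0$ for all $N$, and $S_0\in L^q_{loc}$. By Lemma~\ref{compact} and dominated convergence, a subsequence of $(u_N)$ converges to a solution $u$ of \eqref{eq}. By \eqref{dyadic}, $u\le\g S_0\le\g(1+P^1\mu)$. If $\mu$ vanishes for $t<t_0$, then all the functions $u^i$ vanish for $t<t_0-1/k$, so $u=0$ for $t<t_0$. In particular $u=0$ for $t<0$, and we extend it by zero to $t\le-2$. This completes the proof of Theorem~\ref{local}.\qed

\subsection{Global solutions}

By \eqref{cap}, $\Cp_T(K)$ decreases to $\Cp_\infty(K)$ as $T\to\infty$. The necessary condition in Theorem~\ref{global} therefore follows from Theorem~\ref{local}(i), after a translation in time.

Conversely, let $\mu\le\eps_0\Cp_\infty$, and let $\mu_T$ be the restriction of $\mu$ to $\{|t|\le T/2\}$. Theorem~\ref{local}(ii) gives solutions $u_T$ for $t<3T/2$ with datum $\mu_T$, and
\[
u_T\le\g(R^{-a}+P^R\mu_T)\le\g(R^{-a}+P^\infty\mu).
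\]
By \eqref{dyadic}, \eqref{Lq} and scaling, the functions $P^R\mu_T$ are bounded in $L^q_{loc}$ uniformly in $T\ge1$. By \eqref{heavy} they increase to $P^\infty\mu$, so $P^\infty\mu\in L^q_{loc}$. Lemma~\ref{compact} and dominated convergence give the required solution as $T\to\infty$.\qed

\section{The Cauchy problem. Proof of Theorem~\ref{initial}}\label{scauchy}

The assumption on $q$ means that $\alpha\beta\le n$. Note that $\beta'=q+2-p$. Let $\mathcal G_\alpha$ be the Bessel kernel, so that
\[
C_{\alpha,\beta}(F)=\inf\Big\{\int h^\beta dx:\ h\ge0,\ \mathcal G_\alpha*h\ge1\text{ on }F\Big\}.
\]
We use three classical facts from \cite{AH}, valid for $0<\alpha<n$, $\beta>1$ and $\alpha\beta\le n$.

(A) For every measure $\sigma$, $\|\mathcal G_\alpha*\sigma\|_{\beta'}\le\g\|\sup_{r\le1}r^{\alpha-n}\sigma(B_r(\cdot))\|_{\beta'}$ \cite[Section~3.6]{AH}.

(B) Let $A_1,A_2$ be the least constants such that $\sigma(F)\le A_1C_{\alpha,\beta}(F)$ and $\int(\mathcal G_\alpha*\sigma_F)^{\beta'}dx\le A_2\sigma(F)$ for all compact $F$. Then $A_2$ is comparable to $A_1^{\beta'-1}$ \cite[Theorem~7.2.1]{AH}.

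(C) $C_{\alpha,\beta}(\overline B_r)\le\g r^{n-\alpha\beta}$ for $r\le1$. If $\alpha\beta<n$, then $\dot C_{\alpha,\beta}\le\g C_{\alpha,\beta}$, and the two capacities are comparable on subsets of the unit ball \cite[Section~5.1]{AH}.

\medskip
Let $T=1$ and $\mu=\mu_\sigma$. For a compact set $K$ put $F=\{x:(x,0)\in K\}$ and $b_j(x)=r_j^{-n}\sigma_F(B_{r_j}(x))$. By \eqref{heavy}, $D_{r_j}^{\mu_K}(x,t)>\l$ if and only if $b_j(x)>\l$ and $|t|<\l^{2-p}r_j^p$. Therefore
\[
\int_\R\big(D_{r_j}^{\mu_K}(x,t)\big)^qdt=2qr_j^p\int_0^{b_j(x)}\l^{q+1-p}d\l=\frac{2q}{\beta'}\big(r_j^\alpha b_j(x)\big)^{\beta'}.
\]
The integral of $(\sM\mu_K)^q$ in $t$ lies between the supremum and the sum of these numbers over $j\ge0$. Also $\sum_{j\ge0}r_j^\alpha b_j\le\g\,\mathcal G_\alpha*\sigma_F$. By (A),
\begin{equation}\label{trace}
\g^{-1}\int(\mathcal G_\alpha*\sigma_F)^{\beta'}dx\le\iint(\sM\mu_K)^q\,dz\le\g\int(\mathcal G_\alpha*\sigma_F)^{\beta'}dx .
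\end{equation}

Suppose that \eqref{cauchy} has a solution for $t<2$. By Theorem~\ref{local}(i), $\mu\le\g_0\Cp$. Then \eqref{test}, \eqref{trace} and (B) give $\sigma(F)\le\g C_{\alpha,\beta}(F)$ for all compact $F$.

Conversely, let $\sigma\le\eps_1C_{\alpha,\beta}$. By (C), $\sigma(B_r(x))\le\g\eps_1r^{n-a}$ for $r\le1$. So $\mu$ is $\g\eps_1$-bounded and $D^\mu_{r_j}\le\g\eps_1r_j^{-a}$ for $j\ge0$. By (B) and \eqref{trace},
\[
\iint(\sM\mu_K)^q\,dz\le\g\eps_1^{q+1-p}\mu(K).
\]
Thus $\mu$ is $\g\eps_1$-admissible. If $\eps_1$ is small, Theorem~\ref{equiv}(ii) gives $\mu\le\eps_0\Cp$, and Theorem~\ref{local}(ii) provides a solution. General $T$ follows by scaling.

Finally, let $q>p-1+p/n$. The Riesz capacity is homogeneous of degree $n-a$. By (C), $\dot C_{\alpha,\beta}\le\g C^R_{\alpha,\beta}$ for all $R$, and $C^R_{\alpha,\beta}(F)\le\g\dot C_{\alpha,\beta}(F)$ if $F\subset B_R$. Hence the existence of a global solution implies $\sigma\le\g\dot C_{\alpha,\beta}$. If $\sigma\le\eps_1\dot C_{\alpha,\beta}$ with $\eps_1$ small, the preceding argument gives $\mu_\sigma\le\eps_0\Cp_T$ for every $T$. So $\mu_\sigma\le\eps_0\Cp_\infty$, and Theorem~\ref{global} provides a global solution.\qed

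\end{document}
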